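# The magic square C\*-algebra of size 4 and the four-dimensional ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three main theorems of Katsura, Ogawa and Takeuchi on the magic square C\*-algebra $A(4)$. The two structure theorems follow from one sum-of-squares identity. The K-groups and their generators are read off from one exact sequence, that of the unit ball of the quaternions and its boundary.

## 1. Introduction

Let $A(n)$ be the universal unital C\*-algebra generated by projections $p_{ij}$, $1\le i,j\le n$, such that every row and every column sums to $1$ (Wang [Wa]). Put $A=A(4)$, and let $u=(p_{ij})\in M_4(A)$ be the defining unitary. Let

$$c_1=1,\qquad c_2=\begin{pmatrix}\sqrt{-1}&0\\0&-\sqrt{-1}\end{pmatrix},\qquad c_3=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad c_4=c_2c_3 .$$

Write $c_ic_k=\varepsilon(i,k)c_{i\cdot k}$ with $\varepsilon(i,k)=\pm1$. The product $i\cdot k$ makes $\{1,2,3,4\}$ the Klein group $K$. The twisted crossed product $B=A\rtimes_\alpha^{\rm tw}(K\times K)$ is the universal C\*-algebra generated by a unital copy of $A$ and unitaries $w_{ij}$ with

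$$w_{ij}w_{kl}=\varepsilon(i,k)\varepsilon(j,l)\,w_{i\cdot k,\,j\cdot l},\qquad w_{ij}p_{kl}w_{ij}^*=p_{i\cdot k,\,j\cdot l}.$$

As for every twisted crossed product, the regular representation shows that $A\to B$ is injective.

Let $V$ be $M_2(\mathbb C)$, regarded as a Hilbert space with orthonormal basis $c_1,\dots,c_4$, so that $\operatorname{End}V=M_4$. The real span of this basis is the space of quaternions. Let $D$ be its unit ball and $S=SU(2)$ its unit sphere, so that $\mathbb RP^3=S/\{\pm1\}$. Define real orthogonal matrices $U_{ij}\in M_4$, and an action $\beta$ of $K\times K$ on $M_4(C(\mathbb RP^3))$, by

$$U_{ij}v=c_ivc_j^*,\qquad (\beta_{ij}F)([x])=U_{ij}F([U_{ij}x])U_{ij}^* .$$

**Theorem** (Katsura–Ogawa–Takeuchi [KOT, Theorems A, B, C]).

**(A)** *There is an isomorphism $\Phi\colon B\to M_4(C(\mathbb RP^3))$.*

**(B)** *It maps $A$ onto the fixed point algebra $M_4(C(\mathbb RP^3))^\beta$.*

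**(C)** *The group $K_0(A)\cong\mathbb Z^{10}$ is generated by the classes $[p_{ij}]$, and these generate the positive cone as a monoid. The group $K_1(A)\cong\mathbb Z$ is generated by $[u]$.*

### Previous work

The restriction of $\Phi$ to $A$ is the Pauli representation of Banica and Moroianu [BMo]. Banica and Collins [BC] proved it faithful by integration methods. Banica and Bichon [BB] identified $A$ as a cocycle twist of $C(SO(3))$, and reproved faithfulness using fusion rules and amenability.

Voigt [Vo] computed the K-groups of $A(n)$ for all $n\ge4$, and showed that the $[p_{ij}]$ generate $K_0$. His proof uses monoidal equivalence and the Baum–Connes conjecture for quantum groups. It does not identify the generator of $K_1$ or the positive cone.

The only proof of the full theorem that I know is that of [KOT]. For (A), it writes down an inverse of $\Phi$ and checks the relations case by case. Its proof of (C) takes seven sections. It stratifies the orbit space, computes boundary maps that include a $24\times18$ matrix, and resolves an extension by $\mathbb Z/2$ through two degree computations. The positive cone needs a further case analysis.

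### What is new

The theorem is that of [KOT]. The contribution here is its proof.

1. In $B$, the magic relations say exactly that $p_{11}$ is a symmetric $4\times4$ matrix of trace one. A sum of squares shows that the entries of any such projection commute. This gives (A) and (B).
2. The pair $(D,S)$ gives an exact sequence
$$0\to K_1(A)\to\mathbb Z^8\to\mathbb Z^{17}\to K_0(A)\to0 .$$
The four rows and four columns of $u$ form a basis of $\mathbb Z^8$, and $[u]$ maps to the sum of the rows minus the sum of the columns. Both groups and their generators follow at once.
3. The description of the positive cone is an instance of Egerváry's duality for the assignment problem [Eg]. This step works for every $n$.

The proof of the theorem uses no quantum group theory and no earlier result about $A$. It uses the formal properties of equivariant K-theory [Se] and the classical equivariant Bott periodicity theorem, stated in §4. Even the latter can be avoided: the appendix replaces §4 by a short argument that needs only ordinary Bott periodicity.

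The ball–sphere sequence is a standard tool; Karoubi [Ka] applies it to real projective spaces. The sequence in item 2 can be viewed as a geometric counterpart, for $n=4$, of the resolution in [Vo].

## 2. Proof of (A) and (B)

Let $Q=\{\pm c_i\}$ be the quaternion group. Its four one-dimensional characters $\chi_i$ take the values $\pm1$ and are given by $ac_ia^*=\chi_i(a)c_i$. The group $G=Q\times Q$ acts on $V$, $D$ and $S$ by $(a,b)v=avb^*$. With $\chi_{kl}(a,b)=\chi_k(a)\chi_l(b)$, we have

$$gU_{kl}g^{-1}=\chi_{kl}(g)U_{kl}\qquad(g\in G).\tag{1}$$

The sixteen characters $\chi_{kl}$ are distinct. Hence the $U_{kl}$ form a basis of $M_4$, and all of them except $U_{11}=1$ have trace zero.

Let $Z$ be a unital C\*-algebra. Call $f\in M_n(Z)$ *symmetric* if $f_{ij}=f_{ji}$, and put $\operatorname{Tr}f=\sum_i f_{ii}\in Z$.

**Lemma 1.** *Let $f\in M_n(Z)$ be a symmetric projection with $\operatorname{Tr}f=1$. Then there is a unital $*$-homomorphism $C(\mathbb RP^{n-1})\to Z$ sending the function $x_ix_j$ to $f_{ij}$.*

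*Proof.* The entries of $f$ are self-adjoint. Put $t_{ijkl}=f_{ij}f_{kl}-f_{ik}f_{jl}$. Expanding, and interchanging $j$ and $k$ in two of the four terms, we get

$$\begin{aligned}
\tfrac12\sum_{i,j,k,l}t_{ijkl}t_{ijkl}^*
&=\sum_{i,j}f_{ij}\Big(\sum_{k,l}f_{kl}f_{lk}\Big)f_{ji}-\sum_{i,j,k}f_{ij}\Big(\sum_l f_{kl}f_{lj}\Big)f_{ki}\\
&=\operatorname{Tr}(f^2)-\operatorname{Tr}(f^3)=0,
\end{aligned}$$

because the two brackets equal $1$ and $f_{kj}=f_{jk}$. So every $t_{ijkl}$ vanishes. As observed in [KOT], this forces commutativity:

$$f_{ij}f_{kl}=f_{ik}f_{jl}=f_{ki}f_{lj}=f_{kl}f_{ij}.$$

The entries therefore generate an algebra $C(X)$, and $f$ is a continuous map from $X$ to the space of real rank-one projections. That space is $\mathbb RP^{n-1}$, via $[x]\mapsto(x_ix_j)$ for unit vectors $x$. Pull back functions along $f$. ∎

**Lemma 2.** *An element $f\in M_4(Z)$ is symmetric with $\operatorname{Tr}f=1$ if and only if*

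$$\sum_iU_{i1}fU_{i1}^*=1=\sum_jU_{1j}fU_{1j}^*.\tag{2}$$

*Proof.* Write $f=\sum U_{kl}\otimes z_{kl}$. By (1), the two sums in (2) are $4\sum_lU_{1l}\otimes z_{1l}$ and $4\sum_kU_{k1}\otimes z_{k1}$. So (2) says that $4z_{11}=1$, and that $z_{kl}=0$ whenever exactly one of $k,l$ is $1$.

The first condition is $\operatorname{Tr}f=1$. The orthogonal matrix $U_{kl}$ has square $-1$ if exactly one of $k,l$ is $1$, and square $1$ otherwise. It is accordingly antisymmetric or symmetric. So the second condition says that $f$ is symmetric. ∎

**Proof of (A).** For $x=\sum x_kc_k\in S$, let $P([x])=(x_kx_l)_{k,l}$, the projection of $V$ onto $\mathbb Cx$. Put $P_{ij}=U_{ij}PU_{ij}^*$. The $U_{ij}$ have the same multiplication table as the $w_{ij}$, so $U_{ij}P_{kl}U_{ij}^*=P_{i\cdot k,\,j\cdot l}$. By Lemma 2, the first row and the first column of $(P_{ij})$ sum to $1$. By conjugation, so do all the others. We obtain

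$$\Phi\colon B\to M_4(C(\mathbb RP^3)),\qquad w_{ij}\mapsto U_{ij},\quad p_{ij}\mapsto P_{ij}.$$

Conversely, since the $U_{ij}$ are a basis, $U_{ij}\mapsto w_{ij}$ defines a unital $*$-homomorphism $M_4\to B$. Thus $B=M_4(Z)$, where $Z$ is the commutant of this copy of $M_4$. The projection $p_{11}\in M_4(Z)$ satisfies (2). Lemmas 2 and 1 give

$$\Psi\colon M_4(C(\mathbb RP^3))\to B,\qquad U_{ij}\mapsto w_{ij},\quad P\mapsto p_{11}.$$

The $w_{ij}$ and $p_{11}$ generate $B$. The $U_{ij}$ and $P$ generate $M_4(C(\mathbb RP^3))$, by Stone–Weierstrass. Hence $\Psi=\Phi^{-1}$. ∎

**Proof of (B).** Let $G$ act on $C(S,M_4)$ by $(gF)(x)=gF(g^{-1}x)g^{-1}$. The functions fixed by $(-1,1)$ form $M_4(C(\mathbb RP^3))$. On these, $(c_i,c_j)$ acts as $\beta_{ij}$, since $U_{ij}^{-1}=\pm U_{ij}$.

This action fixes $P$ and multiplies $U_{kl}$ by $\chi_{kl}$. It therefore fixes each $P_{kl}$, and so all of $\Phi(A)$. By (A), the elements $\Phi(a)U_{kl}$ with $a\in A$ span a dense subspace of $M_4(C(\mathbb RP^3))$. Averaging over $G$ kills those with $(k,l)\ne(1,1)$. Hence

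$$\Phi(A)=M_4(C(\mathbb RP^3))^\beta=C(S,\operatorname{End}V)^G.\tag{3}$$

This proves (B). ∎

## 3. Rows and columns as bundle maps

Let $L$ and $R$ be the space $\mathbb C^2$, with $(a,b)\in G$ acting by $a$ and by $b$ respectively. Then $V=\operatorname{Hom}(R,L)$. The irreducible representations of $Q$ are the $\chi_i$ and $\mathbb C^2$. Writing tensor products by juxtaposition, those of $G$ are therefore:

- the seventeen *even* ones, $\chi_{ij}$ and $V$, on which $(-1,-1)$ acts as $1$;
- the eight *odd* ones, $\chi_{i1}R$ and $\chi_{1j}L$, on which it acts as $-1$.

The even ones are the irreducible representations of $\Gamma=G/\langle(-1,-1)\rangle$, and the action on $D$ factors through $\Gamma$. We use the same letter for a representation and for the product bundle with that fibre.

By (3), we may identify $A$ with the endomorphism algebra of the $\Gamma$-bundle $V$ over $S$. Define bundle maps over $S$ by

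$$\xi_{ij}\colon\chi_{ij}\to V,\qquad \xi_{ij}(x)1=U_{ij}x=c_ixc_j^* .$$

These are isometries, they are equivariant by (1), and $\xi_{ij}\xi_{ij}^*=p_{ij}$.

**Lemma 3.** *We have $K_*(A)\cong K^*_\Gamma(S)$. The classes $[1]$ and $[p_{ij}]$ correspond to $V$ and $\chi_{ij}$. The class $[u]$ corresponds to the class of the automorphism $u$ of $V^{\oplus4}$.*

*Proof.* Every $\Gamma$-bundle over a compact space is a summand of a product bundle [Se, Proposition 2.4]. Over $S$, the product bundle of each irreducible representation is a summand of $V$, thanks to the $\xi_{ij}$. So every $\Gamma$-bundle over $S$ is a summand of some $V^{\oplus n}$. Taking ranges thus identifies equivalence classes of projections over $A$ with isomorphism classes of $\Gamma$-bundles over $S$. This proves the claim for $K_0$.

The same argument applies to $C(\mathbb T,A)$ and $S\times\mathbb T$. The groups $K_1(A)$ and $K^1_\Gamma(S)$ are the kernels of restriction to a point of $\mathbb T$. On both sides, the class of a unitary is given by clutching. ∎

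Each row and each column of $u$ sums to $1$, so we have unitary bundle maps over $S$:

$$r_i=(\xi_{i1},\dots,\xi_{i4})\colon\bigoplus_j\chi_{ij}\to V,\qquad s_j=(\xi_{1j},\dots,\xi_{4j})\colon\bigoplus_i\chi_{ij}\to V.$$

Both $r=\bigoplus_ir_i$ and $s=\bigoplus_js_j$ map $\bigoplus_{i,j}\chi_{ij}$ onto $V^{\oplus4}$. Row $i$ and column $j$ share only the summand $\chi_{ij}$, so the $(i,j)$ entry of $rs^*$ is $\xi_{ij}\xi_{ij}^*$. That is,

$$u=rs^{-1}.\tag{4}$$

A point $x\in S$ is itself a unitary matrix. It defines the tautological isomorphism of $G$-bundles $x\colon R\to L$ over $S$.

**Lemma 4.** *Up to equivariant isomorphisms of source and target that do not depend on $x$,*

$$r_i=\mathrm{id}_{\chi_{i1}R}\otimes x,\qquad s_j=\mathrm{id}_{\chi_{1j}L}\otimes x^{-1}.$$

*Proof.* The basis $(c_j^*)$ identifies $\bigoplus_j\chi_{1j}$ with $\operatorname{End}R$. The basis $(c_i)$ identifies $\bigoplus_i\chi_{i1}$ with $\operatorname{End}L$. Then $r_1(x)m=xm$ and $s_1(x)m=mx$. In other words, $r_1=\mathrm{id}_{R^*}\otimes x$ and $s_1=\mathrm{id}_L\otimes x^{t}$, where $x^t\colon L^*\to R^*$ is the transpose.

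The invariant form $\det(v,v')$ on $\mathbb C^2$ identifies $L^*$ with $L$ and $R^*$ with $R$. It turns $x^t$ into $x^{-1}$, because $\det(xv,v')=\det(v,x^{-1}v')$. This settles $r_1$ and $s_1$.

Finally, $r_i$ is $\mathrm{id}_{\chi_{i1}}\otimes r_1$ followed by the constant isomorphism $U_{i1}\colon\chi_{i1}V\to V$, which is equivariant by (1). In the same way, $s_j$ is obtained from $s_1$ using $U_{1j}$. ∎

## 4. The K-groups and their generators

We recall the usual description of relative classes. Two representations $E,E'$ and an equivariant bundle isomorphism $\varphi\colon E\to E'$ over $S$ define a class $[E,E',\varphi]$ in the equivariant $K^0$-group of $(D,S)$. These classes are additive under direct sums and under composition. They vanish when $\varphi$ is constant.

In the exact sequence of the pair, $[E,E',\varphi]$ maps to $E-E'$. The boundary map $\partial$ sends the class of an automorphism $\varphi$ of $E$ over $S$ to $[E,E,\varphi]$, up to an overall sign convention. Since $D$ is equivariantly contractible, $K^0_\Gamma(D)$ is the representation ring $\operatorname{Rep}(\Gamma)$, and $K^1_\Gamma(D)=0$.

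**Equivariant Bott periodicity** ([At, §6], [Kas, §5, Theorem 7]; see also [EP]). *Let a compact group $G$ act on $\mathbb R^{2m}$ through $\operatorname{Spin}(2m)$. Then the group $K^1_G$ of the pair (ball, sphere) is zero. Its group $K^0_G$ is a free $\operatorname{Rep}(G)$-module of rank one, generated by the class of Clifford multiplication between the two half-spin representations.*

In our case $G\subset SU(2)\times SU(2)=\operatorname{Spin}(4)$. The half-spin representations are $R$ and $L$, and Clifford multiplication by a quaternion $x$ is the matrix $x$. So the generator is $\tau=[R,L,x]$.

The central element $(-1,-1)$ acts trivially on $D$. It therefore splits all $G$-bundles, and the groups $K^*_G(D,S)$, into even and odd parts. The even part is $K^*_\Gamma(D,S)$, and $\tau$ is odd. Hence $K^1_\Gamma(D,S)=0$, and the products of $\tau$ with the eight odd irreducible representations form a basis of $K^0_\Gamma(D,S)$. By Lemma 4, these products are, up to sign, the rows and columns:

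$$\rho_i:=\Big[\bigoplus_j\chi_{ij},V,r_i\Big]=\chi_{i1}R\,\tau,\qquad \kappa_j:=\Big[\bigoplus_i\chi_{ij},V,s_j\Big]=-\chi_{1j}L\,\tau .$$

By Lemma 3, the exact sequence of $(D,S)$ now reads

$$0\to K_1(A)\xrightarrow{\ \partial\ }\bigoplus_i\mathbb Z\rho_i\oplus\bigoplus_j\mathbb Z\kappa_j\xrightarrow{\ d\ }\mathbb ZV\oplus\bigoplus_{i,j}\mathbb Z\chi_{ij}\to K_0(A)\to0,$$

where

$$d\rho_i=\sum_j\chi_{ij}-V,\qquad d\kappa_j=\sum_i\chi_{ij}-V.$$

The coefficient of $\chi_{ij}$ in $d(\sum a_i\rho_i+\sum b_j\kappa_j)$ is $a_i+b_j$. So $\ker d$ is infinite cyclic, generated by $\sum\rho_i-\sum\kappa_j$. By (4),

$$\partial[u]=[V^{\oplus4},V^{\oplus4},rs^{-1}]=\sum_i\rho_i-\sum_j\kappa_j .$$

Therefore **$K_1(A)\cong\mathbb Z$, with generator $[u]$.**

The cokernel $K_0(A)$ has rank $17-7=10$. It is generated by $[1]$ and the $[p_{ij}]$. The row and column relations eliminate those $[p_{ij}]$ with $i=4$ or $j=4$, which leaves ten generators. Therefore **$K_0(A)\cong\mathbb Z^{10}$.** Since $[1]=\sum_j[p_{1j}]$, it is generated by the $[p_{ij}]$.

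## 5. The positive cone

The next lemma completes the proof of (C). Its proof is the standard shortest-path proof of Egerváry's theorem.

**Lemma 5.** *If $y=\sum m_{ij}[p_{ij}]\in K_0(A(n))$ is positive, where $m_{ij}\in\mathbb Z$, then $y$ is a sum of classes $[p_{ij}]$.*

*Proof.* Each permutation $\sigma$ gives a character $e_\sigma\colon p_{ij}\mapsto\delta_{j,\sigma(i)}$. So $(e_\sigma)_*y=\sum_im_{i\sigma(i)}\ge0$. After renumbering the columns, we may assume that the identity permutation minimises this sum.

In the complete directed graph on $\{1,\dots,n\}$, give the arrow $i\to j$ the length $m_{ij}-m_{ii}$. Comparing the identity with cyclic permutations shows that every cycle has nonnegative length. So there is a least length $b_j\in\mathbb Z$ among all walks ending at $j$. Appending the arrow $i\to j$ to a shortest walk ending at $i$ gives

$$m'_{ij}:=m_{ij}-m_{ii}+b_i-b_j\ge0 .$$

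Every row and column of $([p_{ij}])$ sums to $[1]$. Hence

$$y=\sum_{i,j}m'_{ij}[p_{ij}]+\Big(\sum_im_{ii}\Big)[1].$$

All the coefficients are nonnegative, and $[1]=\sum_j[p_{1j}]$. ∎

**The theorem is now proved.**

Voigt [Vo] showed that the $[p_{ij}]$ generate the group $K_0(A(n))$ for all $n\ge4$. Together with Lemma 5, this extends the result of [KOT] on the positive cone.

**Corollary.** *For every $n\ge4$, the positive cone of $K_0(A(n))$ is the monoid generated by the $[p_{ij}]$.*

## Appendix. The K-groups from ordinary Bott periodicity

This appendix is not needed above. It is an alternative to §4 that avoids the equivariant periodicity theorem. K-theory is taken with compact supports.

**Six cells.** The normal subgroup $1\times Q$ of $\Gamma$ acts freely on $S$. The quotient group is $\Delta=Q/\{\pm1\}$, the diagonal subgroup of $SO(3)$. The quotient space is $\mathcal F=SO(3)/\Delta$, the manifold of complete flags in $\mathbb R^3$. So $K_*(A)\cong K^*_\Gamma(S)\cong K^*_\Delta(\mathcal F)$.

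Each Schubert cell of $\mathcal F$ is parametrised by some of the three free entries of a unitriangular matrix, and $\Delta$ acts on that matrix by conjugation. So the six cells are sums of $0,1,1,2,2,3$ distinct nontrivial sign representations $\mathbb R_\chi$ of $\Delta$.

**The 2-skeleton.** Let $N\subseteq\Delta$ be a subgroup, $X$ an $N$-space, and $\chi$ a nontrivial character of $N$ with kernel $H$. The pair $X\times([-1,1],\{\pm1\})$ gives an exact sequence

$$\cdots\to K^q_N(X\times\mathbb R_\chi)\to K^q_N(X)\xrightarrow{\rm res}K^q_H(X)\to K^{q+1}_N(X\times\mathbb R_\chi)\to\cdots\tag{5}$$

Its boundary map factors through the K-theory of the collar $X\times(\mathbb R_\chi\setminus0)$.

Suppose some element of $N\setminus H$ acts trivially on $X$. Then $K^*_N(X)=K^*_H(X)\oplus\chi K_H^*(X)$, so (5) gives $K^*_N(X\times\mathbb R_\chi)\cong(1-\chi)K^*_H(X)$.

Applying this at most twice, we find that the cells of dimensions $0,1,2$ have $K^1_\Delta=0$ and $K^0_\Delta=\mathbb Z^4,\mathbb Z^2,\mathbb Z$ respectively. The generator $\gamma$ of $K^0_\Delta(\mathbb R_\chi\times\mathbb R_{\chi'})$ restricts to $(1-\chi)(1-\chi')$ at the origin. Since $4+2+2+1+1=10$, the 2-skeleton has $K^0_\Delta=\mathbb Z^{10}$ and $K_\Delta^1=0$.

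**The top cell.** Use (5) with $N=\Delta$ and $X=\mathbb R^2=\mathbb C$. Now $H$ acts on $\mathbb C$ by $\pm1$. Let $\eta$ be its sign character and $\zeta$ the coordinate on $\mathbb C$. The pair (disc, circle) gives

$$0\to K^1(\mathbb T/H)\to K^0_H(\mathbb C)\to\operatorname{Rep}(H)\xrightarrow{\dim}\mathbb Z\to K^1_H(\mathbb C)\to0 .$$

So $K^1_H(\mathbb C)=0$, and $K^0_H(\mathbb C)$ has the basis $\lambda=[1,\eta,\zeta]$, $\mu=[1,1,\zeta^2]$. These classes restrict to $1-\eta$ and $0$ at the origin. Their images in $K^0(\mathbb C)=\mathbb Z$ are $1$ and $2$.

The class $\operatorname{res}\gamma$ restricts to $(1-\eta)^2=2(1-\eta)$ at the origin. Its image in $K^0(\mathbb C)$ is $0$, because $\Delta$ contains a reflection of $\mathbb C$. Hence $\operatorname{res}\gamma=2\lambda-\mu$, and (5) shows that the top cell has $K^0_\Delta=0$ and $K^1_\Delta=\mathbb Z$.

Combining the top cell with the 2-skeleton, we see that $K_0(A)$ embeds in $\mathbb Z^{10}$ and that $K_1(A)$ is cyclic. Moreover, $K_1(A)$ has a generator $\theta$ that comes from the two open halves of the top cell.

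**The group $K_1$.** These two halves lift to sixteen disjoint open cells in $S$. The group $\Gamma$ permutes them transitively, and it acts trivially on $K^1(S)=\mathbb Z[x]$. So the image of $\theta$ in $K^1(S)$ is divisible by $16$. By (4) and Lemma 4, the image of $[u]$ is $8[x]+8[x]=16[x]$. Hence $[u]=\pm\theta$, and this class has infinite order.

**The group $K_0$.** Let $y=m[1]+\sum_{i,j\le3}m_{ij}[p_{ij}]$. Given $i,j\le3$, choose $\sigma$ with $\sigma(i)=j$ and $\sigma(4)=4$, and obtain $\sigma'$ by exchanging these two values. Then $(e_\sigma)_*y-(e_{\sigma'})_*y=m_{ij}$. Also $(e_{\rm id})_*y=m+\sum_i m_{ii}$. So the map $\mathbb Z^{10}\to K_0(A)$, $(m,m_{ij})\mapsto y$, is split injective. Since $K_0(A)$ embeds in $\mathbb Z^{10}$, this map is an isomorphism. ∎
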